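\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\tQ}{\mathfrak t_{\Q}}
\newcommand{\um}{\mathfrak u^-}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\mathsf A}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}
\title[Irreducible Coreduced Representations]{Irreducible Representations with a Reduced Null Cone}
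\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a representation of a complex reductive group $G$. One calls $V$ coreduced if the invariants of positive degree generate a radical ideal. Which irreducible representations of the simple groups have this property? We show that they are exactly the cofree ones, with the possible exception of finitely many non-self-dual representations of each $\SL_n$, $n\geq4$. Kraft and Schwarz had proved this for adjoint groups, $\SL_2$ and $\SL_3$. We also disprove their conjecture that all fibers of the quotient morphism of a coreduced representation are reduced.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Consider a finite-dimensional module $V$ of a complex reductive group $G$, with quotient morphism $\pi\colon V\to\quot VG$. The fiber $\NN$ through the origin is the \emph{null cone}. Following Kraft and Schwarz \cite{KS}, we call $V$ \emph{coreduced} if this fiber is reduced as a scheme, and \emph{strongly coreduced} if all fibers are. The module is \emph{cofree} if $\OO(V)$ is free over $\OO(V)^G$.

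Suppose that $G$ is simple and $V$ is irreducible. By \cite[Theorems 4.9 and 4.11]{KS}, cofree implies coreduced, and strongly coreduced implies cofree. The classifications in \cite{KS} show that coreduced implies cofree when $G$ is adjoint, $\SL_2$ or $\SL_3$ (Corollary 7.2 and Theorems 3.7 and 11.10 there). The adjoint case uses slices at zero weight vectors, and such vectors do not exist when the center acts nontrivially. We know of no later extension of these classifications. Our main result removes the restriction on the center.

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible representation of a connected simple group $G$. If $G$ has type $\tA_{n-1}$ with $n\geq4$, write the highest weight as $\sum\lambda_i\eps_i$ with $\sum\lambda_i=0$, and assume one of the following:
\begin{enumerate}
\item $V$ is self-dual;
\item $\lambda_1\geq2$ and $\lambda_n\leq-2$;
\item the center acts trivially.
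\end{enumerate}
Then $V$ is coreduced if and only if it is cofree.
\end{theorem}

Since the cofree representations are known (Theorem~\ref{thm:NS}), this completes the classification of the irreducible coreduced representations outside type $\tA$. For each $\SL_n$, $n\geq 4$, finitely many representations escape the hypotheses, for instance $\bigwedge^3\C^{10}$. We do not decide those among them which are not cofree.

Theorem~\ref{thm:main} would follow, with no exceptions, from \cite[Conjecture~1.1]{KS}, which predicts that coreduced modules of reductive groups are strongly coreduced. This holds for cofree modules, and a reduced null cone also forces reducedness of the fibers whose closed orbit has an isotropy group of maximal rank \cite[Propositions 4.3 and 5.1]{KS}. In general, however, the conjecture is false.

\begin{theorem}\label{thm:counter}
For every $k\geq2$ the group $\SL_k\times\GL_k$ has coreduced modules which are not strongly coreduced. The null cone can be taken irreducible and Cohen--Macaulay, and normal if $k\geq3$. For $k=2$ there is an example of dimension $12$.
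\end{theorem}

We do not know whether the conjecture holds for semisimple groups.

The paper is organized as follows. In \S\ref{sec:prelim} we find a smooth point of $\NN$ which controls the degrees of covariants. In \S\ref{sec:counter} we prove Theorem~\ref{thm:counter}. In \S\ref{sec:cov} we give uniform arguments for almost all self-dual representations (Theorem~\ref{thm:sd}) and for large highest weights (Theorem~\ref{thm:large}). In \S\ref{sec:points} we bound tangent spaces of $\NN$. This bound finishes the self-dual case in \S\ref{sec:sd} and the types $\tD$ and $\tE$ in \S\ref{sec:DE}. The elementary computations needed for the minuscule representations are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}
Except in \S\ref{sec:counter}, $G$ is simple and simply connected, and $V$ is irreducible with highest weight $\lambda\neq0$. Fix a maximal torus and a Borel subgroup $T\subset B$. We use Bourbaki's notation $\alpha_i,\omega_i,\eps_i$. The highest root is $\theta$, the span of the negative root vectors $e_{-\alpha}$ is $\um$, and $\langle\mu,\alpha\rangle$ is the value of $\mu$ on the coroot of $\alpha$. We need the following consequence of several classifications; see \cite[Theorem 8.8]{PV}, or \cite[Theorems 1 and 2]{Po}, where the list from \cite{KPV} is reproduced.

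\begin{theorem}\label{thm:NS}
The module $V$ is cofree if and only if a general point has nontrivial stabilizer in the image of $G$ in $\GL(V)$.
\end{theorem}

Let $\Cov(V,W)$ be the $\OO(V)^G$-module of equivariant morphisms $V\to W$, and let $T_z\NN$ be the tangent space of the \emph{reduced} null cone. If $V$ is coreduced, then $T_z\NN=\ker d\pi_z$, and no member of a minimal homogeneous generating set of $\Cov(V,W)$ vanishes on $\NN$ (cf.\ \cite[Proposition 3.1]{KS}).

Let $\tQ\subset\g$ be the rational span of the coroots, and let $\rho$ be conjugate to an element of $\tQ$. We call the eigenvalues of $\rho$ on a module $W$ \emph{levels}, and write $W[c]$ for the eigenspace of level $c$. Put $Z_\rho=\bigoplus_{c\geq1}V[c]$, and let $P(\rho)$ be the parabolic subgroup with Lie algebra $\bigoplus_{c\geq0}\g[c]$. By the Hilbert--Mumford criterion, $\NN$ is the union of the $Z_\rho$. Conjugation by $P(\rho)$ changes neither $P(\rho)$ nor $Z_\rho$, and it can move $\rho$ into the Lie algebra of any maximal torus of $P(\rho)$. Recall that any two parabolic subgroups share a maximal torus.

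The next lemma adapts arguments of Kempf \cite{Ke}, Hesselink \cite{He} and Ramanan--Ramanathan \cite{RR} to a non-Euclidean measure of size.

\begin{lemma}\label{lem:extremal}
Fix a $G$-module $W$ and let $\|\sigma\|$ be the largest eigenvalue of $\sigma$ on $W$. There are a dominant $\rho\in\tQ$ and a nonzero $z\in V[1]$ such that
\begin{enumerate}
\item every point of $\NN$ lies in some $Z_\sigma$ with $\|\sigma\|\leq\|\rho\|$;
\item $T_z\NN=\g z+Z_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be the Killing form, and order the pairs $m(\sigma)=(\|\sigma\|,\kappa(\sigma,\sigma))$ lexicographically. On $\tQ$ the first entry is nonnegative, convex and piecewise linear, and the second is strictly convex. Hence, for distinct commuting $\sigma,\tau$ and rational $0<s<1$,
\begin{equation}\label{eq:convex}
m(\tau)\leq m(\sigma)\quad\Longrightarrow\quad m((1-s)\sigma+s\tau)<m(\sigma).
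\end{equation}
Call $\sigma$ \emph{optimal} for $x\in\NN\setminus\{0\}$ if it minimizes $m$ subject to $x\in Z_\sigma$. The $\sigma\in\tQ$ with $gx\in Z_\sigma$ form a rational polyhedron which depends only on the weights occurring in $gx$. So optimal elements exist, and as $x$ varies they fall into finitely many conjugacy classes. Moving two optimal elements for $x$ into a common torus and using \eqref{eq:convex}, we see that they have the same parabolic subgroup. This subgroup therefore contains the stabilizer of the line $\C x$.

Choose $x$ with an optimal $\rho$ such that $m(\rho)$ is as large as possible. We may assume that $\rho\in\tQ$ is dominant. Then (1) holds. Let $z$ be the component of $x$ in $V[1]$. It is nonzero, since otherwise we could scale $\rho$ down. Let $\tau$ be optimal for $z$. As $\rho$ preserves $\C z$, it lies in the Lie algebra of $P(\tau)$, so we may assume that $\tau$ commutes with $\rho$. For small $s>0$ we have $x\in Z_{(1-s)\rho+s\tau}$, and \eqref{eq:convex} forces $\tau=\rho$. Thus $\rho$ is optimal for $z$.

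The null cone is a finite union of closed sets $GZ_\sigma$ with $m(\sigma)\leq m(\rho)$. If one of them contains $z$, then a conjugate of $\sigma$ is optimal for $z$, so the set is $GZ_\rho$. Hence, near $z$, the null cone is the image of the proper map $G\times^{P(\rho)}Z_\rho\to V$. The fiber over $z$ is one point, by uniqueness of the optimal parabolic subgroup. The differential there is injective, because $G_z\subset P(\rho)$ and $\g[c]z\subset V[1+c]$. So the map is a closed immersion over a neighborhood of $z$, which gives (2).
\end{proof}

\begin{corollary}\label{cor:degree}
If $V$ is coreduced, then $\Cov(V,W^{\otimes j})$ is generated in degrees at most $j\|\rho\|$.
\end{corollary}

\begin{proof}
A covariant of degree $d$ maps $Z_\sigma$ into the $\sigma$-levels $\geq d$. If $d>j\|\rho\|$, it vanishes on $\NN$ by (1).
\end{proof}

\section{A Coreduced Representation with a Non-Reduced Fiber}\label{sec:counter}
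Let $k,d\geq2$, let $E$ and $F$ have dimension $k$, and put
$$
G=\SL(E)\times\GL(F),\qquad V=E^{\oplus k}\oplus\Hom(S^dF,E)\oplus F.
$$
We write points as $(m_1,\dots,m_k,Q,u)$. For $k=d=2$ we have $\dim V=12$. Theorem~\ref{thm:counter} follows from the next result.

\begin{proposition}
The null cone of $V$ is reduced, irreducible and Cohen--Macaulay, and it is normal if $k\geq3$. Some fiber of $\pi$ has a component of multiplicity $d^k$.
\end{proposition}

\begin{proof}
The $\GL(F)$-invariants of $(Q,u)$ are the polynomials in $Q(u^d)\in E$. Indeed, a nonzero $u$ can be moved to the first basis vector $f_1$. The subgroup $\operatorname{diag}(1,s,\dots,s)$ then fixes $u$ and contracts $Q$ to the map which agrees with $Q$ on $f_1^d$ and kills all other monomials. By the first fundamental theorem for $\SL(E)$, the ring $\OO(V)^G$ is therefore generated by the maximal minors of the $k\times(k+1)$ matrix
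$$
\bigl(m_1,\dots,m_k,Q(u^d)\bigr).
$$

Let $\mathcal D\subset E^{k+1}$ be the scheme defined by the maximal minors. It is a normal irreducible variety of codimension $2$. The part $u\neq0$ of the scheme $\NN$ is an affine bundle over $\mathcal D\times(F\setminus\{0\})$. The part $u=0$ is given by the further equation $\det(m_1,\dots,m_k)=0$, so it has codimension $k+1$ in $V$. Thus $\NN$ has codimension $2$, and it is Cohen--Macaulay by the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}. It is normal and irreducible outside a subset of codimension $k-1$ in $\NN$. Serre's criteria give the first assertion.

Now take the fiber where $\det(m_1,\dots,m_k)=1$ and the other minors vanish. By Cramer's rule, it is the product of $\SL(E)$ with the scheme $Q(u^d)=0$. Since $k$ general forms of degree $d$ in $k$ variables are a regular sequence, $u=0$ is a component of multiplicity $d^k$.
\end{proof}

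\section{Covariants at a Point with Cyclic Symmetry}\label{sec:cov}
In this section we prove two results which need no case analysis.

\begin{theorem}\label{thm:sd}
If $V$ is self-dual and coreduced, and $\langle\lambda,\theta\rangle\geq2$, then $V$ is cofree.
\end{theorem}

\begin{theorem}\label{thm:large}
If $V$ is coreduced and $\lambda-2\theta$ is a nonnegative rational combination of simple roots, then $V$ is cofree.
\end{theorem}

We first construct an analogue of Kostant's cyclic element \cite{Ko}. As in Springer's theory \cite{Sp}, its symmetry detects degrees modulo an integer $D$. Assume that $V$ is coreduced, let $\rho$ and $z$ be given by Lemma~\ref{lem:extremal} for some $W$, and let $1-D$ be the lowest level of $V$.

\begin{lemma}\label{lem:cyclic}
If $D>\theta(\rho)$, then $D$ is an integer $\geq2$, and $V[1]\oplus V[1-D]$ contains a nonzero $v$ with closed $G$-orbit.
\end{lemma}

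\begin{proof}
Let $0\neq y\in V[1-D]$. The levels of $T_z\NN=\g z+Z_\rho$ are at least $1-\theta(\rho)$, so $df_z(y)\neq0$ for some homogeneous invariant $f$. Since $f$ is invariant under $\rho$, this forces $\deg f=D$ and $f(z+y)=df_z(y)$. The lowest level is negative, so $D\geq2$.

Choose a Hermitian form invariant under a maximal compact subgroup which contains the compact form of $T$. Let $L$ be the centralizer of $\rho$, and let $v$ have minimal length in $\overline{L(z+y)}$. Then $f(v)\neq0$ and $v\perp\g[0]v$. Also $v\perp\g[c]v$ for $c\neq0$, because the levels of $\g$ satisfy $|c|<D$. By the theorem of Kempf and Ness \cite{KN}, $Gv$ is closed.
\end{proof}

For such a $v$ put $H=G_v$, $t=\exp(2\pi i\rho/D)$ and $\zeta^c=e^{2\pi ic/D}$. Then $t$ has finite order and $tv=\zeta v$, so $\Gamma=H\langle t\rangle$ is a reductive group. Let $N$ be a $\Gamma$-stable complement to
$$
M=V^H+\g v.
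$$
If $M=V$ and $H$ acts nontrivially, then $GV^H$ is dense and $V$ is cofree by Theorem~\ref{thm:NS}. We will reach this conclusion in both proofs. For any $G$-module $W$, consider the space and the operator
$$
J(W)=W^H\oplus\Hom_H(N,W),\qquad (w,A)\mapsto(tw,\ \zeta\,tAt^{-1}).
$$

\begin{lemma}\label{lem:jets}
\begin{enumerate}
\item If $\varphi$ runs through homogeneous generators of $\Cov(V,W)$, then the vectors $(\varphi(v),d\varphi_v|_N)$ span $J(W)$. The operator multiplies each of them by $\zeta^{\deg\varphi}$.
\item If $\beta\colon W\to V/M$ is a nonzero $H$-homomorphism with $t\beta t^{-1}=\zeta^{1-d}\beta$, then $\zeta^d$ is an eigenvalue on the summand $\Hom_H(N,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $G$ is reductive, every equivariant map to $W$ from the first infinitesimal neighborhood of $Gv$ extends to $V$. So $\Cov(V,W)\to J(W)$ is onto. Since $N^H=0$, we have $df_v|_N=0$ for every invariant $f$, so the image of $f\varphi$ is $f(v)$ times that of $\varphi$. The eigenvalue comes from $tv=\zeta v$.

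(2) Identify $V/M$ with $N$, and choose $\Gamma$-stable complements to the kernel and the image of $\beta$. The resulting partial inverse $A\colon N\to W$ satisfies $tAt^{-1}=\zeta^{d-1}A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Apply Lemma~\ref{lem:extremal} with $W=V$. By self-duality, $\|\rho\|=\lambda(\rho)=D-1$. Since $\lambda-2\theta$ is a weight, $\theta(\rho)\leq D-1$, and Lemma~\ref{lem:cyclic} applies. By Corollary~\ref{cor:degree}, $\Cov(V,V)$ is generated in degrees $1,\dots,D-1$. In degree $1$ there are only the multiples of the identity. So the $\zeta$-eigenspace of $J(V)$ has dimension one.

This eigenspace contains $(v,0)$ and the inclusion $N\to V$. Hence $N=0$. If $H$ acted trivially, the eigenspace would contain $V[1]\oplus V[1-D]$, which is impossible. Thus $V$ is cofree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Lemma~\ref{lem:extremal} with $W=\g$, and put $e=\theta(\rho)=\|\rho\|$. The hypothesis holds for $V^*$ as well, so $D\geq2e+1$, and Lemma~\ref{lem:cyclic} applies.

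The generators of $\Cov(V,\g\otimes\g)$ have degree at most $2e<D$. So the $1$-eigenspace of $J(\g\otimes\g)$ is spanned by the constant Casimir tensor. This has two consequences. First, $\g$ is an irreducible $\Gamma$-module. In particular $\g^H=0$, for otherwise $\g^H=\g$ and $\Gamma$ would fix $\rho$. Second, Lemma~\ref{lem:jets}(2), applied to $x\otimes y\mapsto xyv$ with $d=0$, gives $\g\g v\subset M$.

Let $p\colon V\to V^H$ be the $H$-invariant projection. It commutes with $\Gamma$, and it kills $\g V^H$ because $\g^H=0$. With $C=p(\g\g v)$ we get
\begin{equation}\label{eq:C}
\g\g v\subset C+\g v.
\end{equation}
Since $\Gamma\rho$ spans $\g$, the space $C$ is spanned by the $\Gamma$-translates of $p(\g\rho v)$. Now $\rho v=v-Dw$, where $w$ is the component of $v$ in the lowest level. Thus $C=p(\g w)$. It follows that $C$ is spanned by vectors $u\in V^H$ with $tu=\zeta^{1-d}u$ and $D-e\leq d\leq D$.

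The generators of $\Cov(V,\g)$ have degrees between $1$ and $e$, and $e<D-e$. So $\zeta^d$ is not an eigenvalue on $J(\g)$. Lemma~\ref{lem:jets}(2), applied to $x\mapsto xu$, gives $\g u\subset M\cap\ker p=\g v$. Together with \eqref{eq:C}, this shows that $C+\g v$ is a nonzero submodule. Hence $M=V$. As $\g^H=0$, the group $H$ acts nontrivially, and $V$ is cofree.
\end{proof}

\section{Non-Reduced Points of the Null Cone}\label{sec:points}
We now give a local criterion. It is related to \cite[Propositions 10.2 and 10.8]{KS}, but it does not require us to find a component of $\NN$.

Let $\rho\in\tQ$ be any strictly dominant element for which the levels of $V$ are nonzero integers. Let $K$ be the convex cone generated by the weights of $Z_\rho$. A weight $\nu$ of $V$ is \emph{good} if $-\nu\in K$. Good weights have negative level. Let $V'$ be the sum of the weight spaces $V_\nu$ with $\nu$ not good, and put $\bar V=V/V'$. Finally, let $n_j$ be the number of minimal generators of $\OO(V)^G$ of degree at most $j+1$.

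\begin{lemma}\label{lem:pin}
Let $z\in Z_\rho$, and suppose that the cone generated by the weights occurring in $z$ contains the simple roots. If $z\in Z_\sigma$, then $P(\sigma)=B$. In particular, $G_z\subset B$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=b\tau$ with $b\in B$ and $\tau\in\tQ$. For all rational points $\tau'$ of the segment from $\rho$ to $\tau$ we have $b^{-1}z\in Z_{\tau'}$. If $\tau$ is not strictly dominant, then some such $\tau'$ is dominant and is killed by a simple root. As $Z_{\tau'}$ is $B$-stable, it contains $z$. So $\tau'$ is positive on the weights of $z$, hence on all simple roots, a contradiction. For the last assertion take $\sigma=g\rho$ with $g\in G_z$.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $K$ contains the simple roots. Let $z\in Z_\rho$ be such that the map $\um\to\bar V$, $x\mapsto xz$, is injective, with image $A$. If $V$ is coreduced, then for all $j\geq1$
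$$
\dim\bar V[-j]\leq n_j+\dim(A\cap\bar V[-j]).
$$
\end{proposition}

\begin{proof}
By semicontinuity, we may assume that all weights of $Z_\rho$ occur in $z$. Since $K$ contains the positive roots, $V'$ is $B$-stable. The null cone is the union of the images of finitely many proper maps $G\times^BZ_\sigma\to V$ with $\sigma\in\tQ$ dominant. If $z\in gZ_\sigma$, then $g\in B$ by Lemma~\ref{lem:pin}. Hence $z\in Z_\sigma$, so $\sigma$ is positive on $K\setminus\{0\}$ and $Z_\sigma\subset V'$.

By properness, the analytic germ of $\NN$ at $z$ lies in the image of the germ of $G\times^BV'$ at $[1,z]$. By hypothesis this germ is immersed, so $T_z\NN\subset\um z+V'$.

On the other hand, all components of $z$ have level at least $1$. So $df_z$ vanishes on $V[-j]$ for every homogeneous invariant $f$ of degree greater than $j+1$. Thus $T_z\NN=\ker d\pi_z$ meets $V[-j]$ in codimension at most $n_j$. Projecting to $\bar V$ gives the inequality.
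\end{proof}

We use the proposition in two forms.

\begin{corollary}\label{cor:graded}
Suppose that all weights of negative level are good, and that the weights of level $1$ generate a cone containing the simple roots. If $V$ is coreduced, then $\dim V[-j]\leq n_j+\dim\g[j+1]$.
\end{corollary}

\begin{proof}
Here $V'=Z_\rho$. Take $z$ general in $V[1]$. The map $\um\to\bar V$ is injective by Lemma~\ref{lem:pin}, and its image meets $\bar V[-j]$ in $\g[-j-1]z$.
\end{proof}

\begin{corollary}\label{cor:match}
Let $\mu_1,\dots,\mu_r$ be weights of positive level. Suppose that for each positive root $\alpha$ some $\mu_i-\alpha$ is a good weight. Let $i(\alpha)$ be the first such index, and put $\nu(\alpha)=\mu_{i(\alpha)}-\alpha$. Suppose further that a weight occurs at most twice among the $\nu(\alpha)$, and that if it occurs twice, then it has multiplicity at least $2$ and $\langle\mu_{i(\alpha)},\alpha\rangle=1$ for one of the two roots. If $V$ is coreduced, then
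$$
\sum_{\nu\text{ good},\ \nu(\rho)=-j}\bigl(\dim V_\nu-\#\{\alpha\mid\nu(\alpha)=\nu\}\bigr)\leq n_j.
$$
All terms of this sum are nonnegative.
\end{corollary}

\begin{proof}
We have $\alpha=\mu_{i(\alpha)}-\nu(\alpha)\in K$. Choose general $z_i\in V_{\mu_i}$ and put $u_\alpha=e_{-\alpha}z_{i(\alpha)}$. These vectors are nonzero. They are linearly independent, because $e_{-\alpha}\colon V_\mu\to V_{\mu-\alpha}$ is bijective when $\langle\mu,\alpha\rangle=1$. For $z=\sum s^iz_i$, the image of $s^{-i(\alpha)}e_{-\alpha}z$ in $\bar V$ tends to $u_\alpha$ as $s\to0$. Apply Proposition~\ref{prop:local} with small $s\neq0$.
\end{proof}

\section{Coreduced Self-Dual Representations}\label{sec:sd}

\begin{theorem}\label{thm:allsd}
If $V$ is self-dual and coreduced, then $V$ is cofree.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sd} and \cite[Corollary 7.2]{KS}, we may assume that $\langle\lambda,\theta\rangle=1$ and that $\lambda$ is not in the root lattice. By the list in \cite[Theorem 1]{Po}, the self-dual representations of this kind which are not cofree are:
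\begin{enumerate}
\item[(a)] $\lambda=\omega_k$ in type $\tC_n$, with $n\geq4$ and $k\geq3$ odd;
\item[(b)] the spin representation of $\tB_n$, $n\geq7$; the half-spin representations of $\tD_{n+1}$, $n\geq9$ odd; and $\bigwedge^k\C^n$ for $\SL_n$, $n=2k\geq10$.
\end{enumerate}
We show that they violate Corollary~\ref{cor:graded} for $j=1$. By self-duality all weights of negative level are good. Moreover $n_1\leq1$, and $n_1=0$ if $V$ is symplectic.

(a) Take $\rho=(2n-1,\dots,3,1)$. The levels of $V$ are odd, and $\dim\g[2]=n$. Among the weights of level $1$ are $\eps_n$, the $\alpha_i-\eps_n$ for $i\leq n-2$, and the $\eps_{n-1}-\alpha_i$ for $i\leq n-3$. Each simple root is a sum of two of them; for example $\alpha_{n-1}=(\alpha_1-\eps_n)+(\eps_{n-1}-\alpha_1)$. If $k=2l+1$, then $\eps_n$ has multiplicity $\binom{n-1}l-\binom{n-1}{l-1}\geq2$. Thus $\dim V[-1]\geq2n-3>n$, while $V$ is symplectic.

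(b) Let $a_1>\dots>a_n$ be the elements of the set $A_n$ of Appendix~\ref{app}. Take $\rho=2(a_1,\dots,a_n)$, with $0$ appended in type $\tD$, and made traceless in type $\tA$. The weights $\frac12\sum\pm\eps_i$ correspond to the signings of $A_n$. In type $\tA$ only the balanced signings occur, and in type $\tD$ the last sign is determined by the others. The level of a weight is the signed sum, which is odd.

If a simple root $\alpha$ has level $2$, then Lemma~\ref{lem:signs}(1),(2) gives a weight $\mu$ of level $1$ with $\langle\mu,\alpha\rangle=1$. So $\alpha$ is the sum of the weights $\mu$ and $\alpha-\mu$ of level $1$. The only other possibility is that $\alpha=\alpha_1$ has level $4$. In that case let $\mu$ have signs $+,-$ at $a_1,a_2$ and signed sum $-1$ on $\{1,\dots,n-2\}$, which is achieved by pairing. The weight $\alpha_1-\mu$ has level $3$, and its signed sum on $\{1,\dots,n-2\}$ is positive. Hence $\langle\alpha_1-\mu,\alpha_i\rangle=1$ for some $i\geq3$, and
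$$
\alpha_1=\mu+(\alpha_1-\mu-\alpha_i)+\alpha_i
$$
is again a sum of weights of level $1$.

For the spin and half-spin representations, $n_1+\dim\g[2]$ is at most $n+2$, and it is at most $7$ for $\tB_7$. For $\bigwedge^k\C^{2k}$ it is at most $2k$, and it is $9$ for $k=5$. In each case $\dim V[-1]$ is larger, by Lemma~\ref{lem:signs}(3).
\end{proof}

\section{Coreduced Representations in Types D and E}\label{sec:DE}
Outside type $\tA$, only $\tE_6$ and the $\tD_n$ with $n\geq5$ odd have irreducible representations which are not self-dual.

\begin{theorem}\label{thm:DE}
Let $G$ be of type $\tE_6$ or $\tD_n$, $n\geq5$ odd. If $V$ is coreduced, then $V$ is cofree.
\end{theorem}

By Theorem~\ref{thm:allsd} and \cite[Corollary 7.2]{KS}, we may assume that $V$ is not self-dual, so that $n_1=0$, and that $\lambda$ is not in the root lattice. The minuscule representations of $\tE_6$, $\tD_5$ and $\tD_7$ are cofree. Propositions \ref{prop:E6}--\ref{prop:halfspin} exclude all other cases. Roots have squared length $2$, and a weight is called minuscule if its dominant conjugate is.

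\begin{lemma}\label{lem:weights}
Suppose in addition that $\lambda$ is not minuscule. Let $\mu,\mu'$ be minuscule weights of $V$, and let $\alpha,\beta$ be roots.
\begin{enumerate}
\item If $\langle\mu,\alpha\rangle\leq0$, then $\mu+\alpha$ is a weight of $V$.
\item The multiplicity $m$ of $\mu$ is the largest weight multiplicity of $V$, and $m\geq3$.
\item If $|\mu-\mu'|^2\geq4$ and $\mu-\alpha=\mu'-\beta$, then $\langle\mu,\alpha\rangle=1$, so that $\mu-\alpha$ is minuscule.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight $\mu+\alpha$ is minuscule or conjugate to the smallest non-minuscule dominant weight in its coset. The latter is $\omega_3$ or $\omega_5$ for $\tE_6$, and $\omega_3$, $\omega_1+\omega_{n-1}$ or $\omega_1+\omega_n$ for $\tD_n$.

(2) Multiplicities weakly increase as one descends through the dominant weights, which gives the first claim. The largest multiplicity does not drop when a dominant weight is added to $\lambda$ \cite[Lemma 5.17]{KS}. For $\tE_6$ it is therefore enough to look at $\omega_2,\dots,\omega_5$, $2\omega_1$, $2\omega_6$ and $\omega_1+\omega_6$, where it is at least $4$ (see the proof of \cite[Proposition 6.1]{KS}). For $\tD_n$ it is enough to look at $\bigwedge^i\C^{2n}$ for $2\leq i<n$, the two halves of $\bigwedge^n\C^{2n}$, and the highest weights $\omega_1+\omega_{n-1}$, $\omega_1+\omega_n$. There it is at least $n-1$, $\frac12\binom{n-1}{(n-1)/2}$ and $n-1$, respectively.

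(3) We have $\langle\beta,\alpha\rangle\leq0$, so $\langle\mu-\mu',\alpha\rangle\geq2$.
\end{proof}

\begin{proposition}\label{prop:E6}
If $G$ has type $\tE_6$ and $\lambda$ is not minuscule, then $V$ is not coreduced.
\end{proposition}

\begin{proof}
Using the outer automorphism, we may assume that $\omega_1$ is a weight of $V$. Its Weyl orbit contains
$$
\mu_1=\omega_3-\omega_5,\qquad\mu_2=\omega_6-\omega_1,\qquad\nu=-\mu_1-\mu_2.
$$
Give $\alpha_1,\dots,\alpha_6$ the levels $6,6,9,6,6,9$. Since $\mu_1-\nu=\alpha_3-\alpha_5$ and $\mu_2-\nu=\alpha_6-\alpha_1$, the weights $\mu_1,\mu_2,\nu$ have levels $1,1,-2$. All levels of $V$ are $\equiv1$ modulo $3$.

By Lemma~\ref{lem:weights}(1), $\nu+\alpha_i$ is a weight of positive level for $i=2,3,4,6$. For these $i$, both $\alpha_i-\mu_1$ and $\alpha_i-\mu_2$ therefore lie in $K$. By the same lemma, $\mu'=(\mu_2+\alpha_1)-\alpha_4$ and $\mu''=(\mu_1+\alpha_5)-\alpha_2$ are weights of level $1$. Hence $K$ contains
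$$
\alpha_1-\mu_1=\mu'+(\nu+\alpha_4)\quad\text{and}\quad\alpha_5-\mu_2=\mu''+(\nu+\alpha_2).
$$
So $K$ contains the simple roots, and $\mu_1-\alpha_1$ and $\mu_2-\alpha_5$ are good weights. Any other positive root $\alpha$ involves one of $\alpha_2,\alpha_3,\alpha_4,\alpha_6$, so $\alpha-\mu_1$ and $\alpha-\mu_2$ lie in $K$. As $\langle\mu_1+\mu_2,\alpha\rangle\geq-1$, at least one $\mu_i-\alpha$ is a weight. By Lemma~\ref{lem:weights}(2),(3), Corollary~\ref{cor:match} applies to $\mu_1,\mu_2$.

All $\nu(\alpha)$ have level at most $-5$. In level $-2$ we have the good weights $\nu$ and $(\nu-\alpha_1)+\alpha_4=-\mu_1-\mu'$. So coreducedness would give $n_2\geq m+1$. But there are no invariants of degree $1$ or $2$. Thus $n_2$ is at most the multiplicity of $V^*$ in $V\otimes V$, which is bounded by a weight multiplicity of $V$, hence by $m$.
\end{proof}

\begin{proposition}\label{prop:vector}
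If $G$ has type $\tD_n$ and $\lambda$ has integer coordinates, then $V$ is not coreduced.
\end{proposition}

\begin{proof}
Take $\rho=(2n-1,\dots,3,1)$, so that the levels of $V$ are odd. By Lemma~\ref{lem:weights}(1), all $\pm\eps_i$ and $\pm\eps_i\pm\eps_j\pm\eps_l$ (distinct indices) are weights. Those of negative level are good. Put
$$
\mu_1=\eps_n,\qquad\mu_2=\eps_1-\eps_2-\eps_n,\qquad\mu_3=\eps_2-\eps_3-\eps_n.
$$
If $\alpha$ is not of the form $\eps_i-\eps_n$, then $\mu_1-\alpha$ is a good weight. If $\alpha=\eps_i-\eps_n$, then $\mu_2-\alpha$ is a good weight for $i\neq2$, and $\mu_3-\alpha$ is one for $i=2$. Comparing last coordinates, we see that only $-\eps_2$ and $-\eps_3$ can be repeated among the $\nu(\alpha)$. Each occurs at most twice, once as $\mu_1-(\eps_i+\eps_n)$. So Corollary~\ref{cor:match} applies. The good weight $-\eps_n$ has level $-1$ and is not among the $\nu(\alpha)$, while $n_1=0$.
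\end{proof}

\begin{proposition}\label{prop:spincoset}
If $G$ has type $\tD_n$ and $\lambda$ has half-integer coordinates but is not minuscule, then $V$ is not coreduced.
\end{proposition}

\begin{proof}
Define $\eta\in\{\pm1\}^{n-2}$ by $\eta_1=1$, $\eta_2=-1$ and $\eta_i=(-1)^i$ for $i\geq3$. Choose integers $a_2>\dots>a_{n-2}\geq2$ with $a_2-a_3\geq a_{n-2}$, and define $a_1$ by $\sum\eta_ia_i=0$. Then $a_1>a_2$. Put $\rho=2(a_1,\dots,a_{n-2},1,0)$. The levels of $V$ are odd. For a suitable sign $s$, the following are weights of $V$:
\begin{align*}
\mu_1&=\tfrac12(\eta,1,s),&\mu_2&=\tfrac12(-\eta,1,-s)&&\text{of level }1,\\
\nu_1&=\tfrac12(\eta,-1,-s),&\nu_2&=\tfrac12(-\eta,-1,s)&&\text{of level }-1.
\end{align*}

Every minuscule weight $\nu$ of negative level is good, since $-\nu+\eps_n$ and $-\nu-\eps_n$ are weights of positive level. Each simple root $\beta$ satisfies $\langle\nu_i,\beta\rangle\leq0$ for some $i$, so $\beta=(\nu_i+\beta)-\nu_i\in K$. Consequently, for $\mu\in\{\mu_1,\mu_2\}$ and a positive root $\alpha$, the element $\mu-\alpha$ is a good weight in each of the following cases:
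\begin{enumerate}
\item[(i)] $\langle\mu,\alpha\rangle=1$;
\item[(ii)] $\langle\mu,\alpha\rangle=0$, and $\alpha$ involves a simple root $\beta$ with $\langle\mu,\beta\rangle=1$.
\end{enumerate}
Every simple root except $\alpha_2$ and $\alpha_{n-2}$ pairs to $1$ with $\mu_1$ or $\mu_2$. For these two we add the weights $\mu_3=\nu_2+\alpha_2$ and $\mu_4=\nu_1+\alpha_{n-2}$, which have positive level.

We claim that for $\alpha\neq\alpha_2,\alpha_{n-2}$ one of $\mu_1-\alpha$, $\mu_2-\alpha$ is a good weight. Note that $\mu_1+\mu_2=\eps_{n-1}$. If $\langle\eps_{n-1},\alpha\rangle=1$, then (i) applies. If $\langle\eps_{n-1},\alpha\rangle=0$, then either (i) applies, or both pairings vanish and (ii) applies. If $\alpha=\eps_i-\eps_{n-1}$ with $i\leq n-3$, then (ii) applies to the $\mu$ with positive $i$th coordinate, unless $n=5$ and $i=2$. In this last case $\langle\mu_2,\alpha\rangle=0$ and $\alpha-\mu_2=\mu_1+\mu_3+\mu_4\in K$. This proves the claim.

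Now use $\mu_1,\dots,\mu_4$ in Corollary~\ref{cor:match}. Since $\mu_3-\alpha_{n-2}$ has positive level, the indices $3$ and $4$ can only contribute the weights $\nu_2$ and $\nu_1$, respectively, once each. Neither $\mu_1-\nu_2$ nor $\mu_2-\nu_1$ is a root, so each $\nu_i$ occurs at most twice, and $\langle\mu_i,\mu_i-\nu_i\rangle=1$. All other repetitions are covered by Lemma~\ref{lem:weights}(3). Thus the corollary applies. But $\dim V_{\nu_1}\geq3$ and $n_1=0$.
\end{proof}

\begin{proposition}\label{prop:halfspin}
The half-spin representations of $\tD_n$, $n\geq9$ odd, are not coreduced.
\end{proposition}

\begin{proof}
Take $\rho=2(2n-1,\dots,3,1)$ and $O_n=\{1,3,\dots,2n-1\}$. For $a\in O_n$ let $\delta_a$ be the $\eps_i$ of level $2a$. Up to the outer automorphism, the weights of $V$ are the $\frac12\sum s_a\delta_a$, $s_a=\pm1$, whose level $\sum s_aa$ is $\equiv1$ modulo $4$. The simple roots are the $n-1$ roots $\delta_{a+2}-\delta_a$ of level $4$ and the root $\delta_3+\delta_1$ of level $8$. Let $K_1$ be the cone generated by the weights of level $1$.

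By Lemma~\ref{lem:odd}(1) there is a weight of level $1$ with $s_1=1$. Reversing all its other signs gives a second one, and the sum of the two is $\delta_1$. So $\delta_1\in K_1$. In the same way, $u_a=\delta_{a+2}-\delta_a-\delta_1$ lies in $K_1$ whenever $a\geq3$ is admissible in the sense of the appendix.

Let $\nu$ be a weight of negative level. If $s_1=-1$, then $-\nu-\delta_1$ is a weight of level $-\nu(\rho)-2\geq1$, so $\nu$ is good. If $s_1=1$ and $\nu$ has level $-3$, then $-\nu-u_a$ is a weight of level $1$ for some admissible $a\geq3$, by Lemma~\ref{lem:odd}(2). Thus $-\nu\in K_1$ for all $\nu$ of level $-3$. By Lemma~\ref{lem:odd}(3), each $\delta_{a+2}-\delta_a$ is the difference of weights of levels $1$ and $-3$, so it lies in $K_1$. So does $\delta_3+\delta_1=(\delta_3-\delta_1)+2\delta_1$. Finally, if $s_1=1$ and $\nu$ has level at most $-7$, then some $\nu+\delta_{a+2}-\delta_a$ is a weight of negative level. By induction all weights of negative level are good.

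We have $S^2V=\bigwedge^n_{\pm}\C^{2n}\oplus\bigwedge^{n-4}\C^{2n}\oplus\bigwedge^{n-8}\C^{2n}\oplus\cdots$, where the first summand is not self-dual. Hence $n_3\leq\dim(S^2V\otimes S^2V)^G=\lfloor n/4\rfloor$. If $V$ were coreduced, Corollary~\ref{cor:graded} would give $\dim V[-3]\leq n-1+\lfloor n/4\rfloor$, contrary to Lemma~\ref{lem:odd}(4).
\end{proof}

This proves Theorem~\ref{thm:DE}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cofree implies coreduced by \cite[Theorem 4.9]{KS}. Outside type $\tA$, the converse follows from Theorems \ref{thm:allsd} and~\ref{thm:DE}. Theorem~\ref{thm:allsd} also covers $\tA_1$ and case (1). Type $\tA_2$ and case (3) are \cite[Theorem 11.10 and Corollary 7.2]{KS}. In case (2), the partial sums $\lambda_1+\dots+\lambda_i$ are concave in $i$, hence at least $2$ for $1\leq i<n$. They are the coefficients of $\lambda$ in the simple roots, so Theorem~\ref{thm:large} applies.
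\end{proof}

\appendix
\section{Computations for the Minuscule Representations}\label{app}
A \emph{signing} of a finite list of positive integers attaches a sign to each term. It is \emph{balanced} if both signs occur equally often. A list is \emph{complete} if, in increasing order, each term exceeds the sum of its predecessors by at most $1$. Then every integer between $0$ and the total is a subsum. So a complete list with even total has a signing of sum $0$.

\emph{Pairing} a set means arranging it in decreasing order, appending $0$ if its size is odd, and grouping consecutive terms in twos. By using opposite signs within each pair, any signed sum of the differences becomes a signed sum of the set. These signings are balanced if the size is even.

Let $A_n$ be whichever of $\{1,\dots,n\}$ and $\{1,\dots,n-1,n+1\}$ has odd total.

\begin{lemma}\label{lem:signs}
Let $n\geq7$ and $k\geq5$.
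\begin{enumerate}
\item Removing $\{1\}$ or a subset $\{j,j+1\}$ from $A_n$ leaves a set with a signing of sum $0$. If $n\geq9$ is odd, then $A_n\setminus\{1\}$ has such signings with an even and with an odd number of minus signs.
\item Removing a subset $\{j,j+1\}$ from $A_{2k}$ leaves a set with a balanced signing of sum $0$.
\item The number of signings of $A_n$ of sum $1$ is $8$ for $n=7$, and exceeds $n+2$ for $n\geq8$. The number of balanced signings of $A_{2k}$ of sum $1$ is at least $10$ for $k=5$, and exceeds $2k$ for $k\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The remaining set has even total. For $j\geq4$ it is complete. Otherwise pairing gives at least three differences. They equal $1$, except that the first may be $2$ and one other may be $2$ or $3$. Such a list is complete. If $n\geq9$ is odd, pairing $A_n\setminus\{1\}$ uses $(n-1)/2$ minus signs. We can instead use $2+3+4+5-6-7=1$ and pair the larger elements to get $-1$. This uses $(n-3)/2$ minus signs.

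(2) Pairing gives $k-1$ differences with even total. For odd $k$ they equal $1$, except for at most one $3$. For even $k$ the exceptions are either one $2$ and at most one $3$, or a single $4$. These lists are complete.

(3) For $n=7,8,9,10$ the numbers are $8,13,23,40$, the middle coefficients of $\prod_{a\in A_n}(1+q^a)$. The four elements of $A_{n+4}\setminus A_n$ have two signings of sum $0$, so the number at least doubles from $n$ to $n+4$. For $A_{2k}$, pairing alone gives $\binom k{\lfloor(k-1)/2\rfloor}$ balanced signings of sum $1$.
\end{proof}

We record a signing of $O_n=\{1,3,\dots,2n-1\}$ by its set $J$ of plus signs, and call the signed sum the level of $J$. An element $a$ is \emph{admissible} if some $J$ of level $1$ contains $a+2$ but neither $1$ nor $a$. For $a\geq3$ this means that $O_n\setminus\{1,a,a+2\}$ has a signing of sum $0$.

\begin{lemma}\label{lem:odd}
Let $n\geq9$ be odd.
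\begin{enumerate}
\item Some $J$ of level $1$ contains $1$.
\item If $J$ has level $-3$ and contains $1$, then $a\in J$ and $a+2\notin J$ for some admissible $a\geq3$.
\item For each odd $a\leq2n-3$, some $J$ of level $1$ contains $a+2$ but not $a$.
\item More than $n-1+\lfloor n/4\rfloor$ sets have level $-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{3,5,\dots,13\}$ has total $48$ and subsums $24,25,26,27$. So it has the signed sums $0,\pm2,\pm4,\pm6$. Pairing the elements $\geq15$ gives (1).

Let $n\geq11$. We claim that every odd $a\leq2n-3$ is admissible, which implies (3). For $a\geq15$, pair the remaining elements $\geq15$. The differences equal $2$, except for at most one $6$, so some signed sum of them is cancelled by $\{3,\dots,13\}$. For $a\leq13$ use
\begin{align*}
n=11:&\quad\{5,9,13,15,19\},\ \{3,7,11,19,21\},\ \{3,5,15,17,21\};\\
n=13:&\quad\{5,13,19,23,25\},\ \{9,15,17,19,25\},\\
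&\quad\{3,7,11,13,15,17,19\}.
\end{align*}
Pass from $n$ to $n+4$ by giving the new elements the signs $+,-,-,+$. This proves the claim. If (2) failed for $J$, its complement would be $\{3,5,\dots,2p-1\}$ for some $p$, and then $n^2+5=2p^2$. Modulo $5$ this forces $5$ to divide $n$ and $p$, which is impossible modulo $25$.

Let $n=9$. The sets $\{9,15,17\}$ and $\{11,13,17\}$ have level $1$, so $7,9,13,15$ are admissible. Together with $\{3,5,7,9,17\}$, $\{1,5,7,11,17\}$ and $\{1,3,7,13,17\}$ they give (3). The sets of level $-3$ containing $1$ are
\begin{gather*}
\{1,3,5,13,17\},\ \{1,3,7,11,17\},\ \{1,3,7,13,15\},\ \{1,3,9,11,15\},\\
\{1,5,7,9,17\},\ \{1,5,7,11,15\},\ \{1,5,9,11,13\},
\end{gather*}
and (2) holds with $a=13,7,7,15,9,7,13$, respectively.

For $n=9$ there are $12$ sets of level $-3$ and $13$ of level $-1$. Adding $19$ to the latter gives $13$ sets of level $-3$ for $n=11$. So (4) holds for $n=9$ and $n=11$, and the number at least doubles from $n$ to $n+4$.
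\end{proof}

\end{document}
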